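\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\R}{{\bf R}}
\newcommand{\cd}{{\cal D}}
\newcommand{\cg}{{\cal G}}
\newcommand{\tcg}{\tilde{\cal G}}
\newcommand{\tX}{\tilde X}
\newcommand{\p}{{+}}
\newcommand{\m}{{-}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A short proof of the classification of\\ 6--dimensional real Drinfeld doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\v Snobl and Hlavat\'y divided the 6--dimensional real Drinfeld doubles into 22
classes and listed Manin triples for each class. We prove their theorem without
using the classification of Manin triples, explicit isomorphisms or computer
algebra. A double is described by two symmetric $4\times4$ matrices whose product
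is scalar. That scalar, the two signatures and one ratio of determinants decide
whether two doubles are isomorphic, and the 22 classes are obtained by listing the
possible signatures.
\end{abstract}

\section{Introduction}

The Poisson--Lie T--duality of Klim\v c\'{\i}k and \v Severa \cite{KS} relates
sigma models built from different splittings of one Drinfeld double into a Manin
triple. One therefore wants to know which doubles exist and which triples belong to
the same double.

In dimension six the answer is due to \v Snobl and Hlavat\'y \cite{SH}. Their proof
takes as input the 78 classes of Manin triples found in \cite{Gomez,HS} and groups
them by Lie algebra invariants. It then establishes the isomorphisms by 24 matrices
of size $6\times6$ found by computer. The remaining doubles are separated case by
case, by means of complexifications, Levi decompositions, isotropic subalgebras and
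centres.

The description of doubles that we use instead is known. Hong and Liu \cite{HL}
classify 3--dimensional Lie bialgebras and their varieties of Lagrangian subalgebras
by a pair of quadratic forms in four variables.\footnote{We know \cite{HL} only from
its abstract, and some of our intermediate statements may have counterparts there.}
Such a pair also appears in 7--dimensional gauged supergravity, through the
isomorphism $so(3,3)\cong sl(4,\R)$. In that setting Dibitetto,
Fern\'andez-Melgarejo, Marqu\'es and Roest \cite{DFMR} write the Jacobi identity as
the condition that the product of the two matrices be scalar, diagonalize the
matrices, and list eleven families of solutions; see also \cite{DFM} and the review
in \cite[Section 2.1]{GP}. A relation of these families to generalized Drinfeld
doubles is discussed in \cite[Section 2.5]{FS}. Thus the pair of matrices, the
condition on their product and the diagonalization are not ours.

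Our aim is to turn this description into a complete proof of the theorem of
\cite{SH}. This takes three further steps: invariants that decide exactly when two
pairs give isomorphic doubles, a test that discards the pairs admitting no Manin
triple, and the identification of every triple named in the theorem. We also derive
the known facts just mentioned, since this can be done in a few lines. Nothing is
assumed from the papers above, not even Bianchi's classification. Besides linear
algebra and the exponential map we use only the standard fact that every connected
component of $O(3,3)$ meets $O(3)\times O(3)$.

Section \ref{sec2} contains the definitions. The invariants and the theorem are
stated in Section \ref{sec3}, and Section \ref{sec4} gives the proof. The Appendix
translates the notation of \cite{SH} into ours.

\section{Manin triples, Drinfeld doubles, pairs of quadratic forms}\label{sec2}

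A \emph{Manin triple} $(\cd,\cg,\tcg)$ consists of a real Lie algebra $\cd$ with a
nondegenerate symmetric ad--invariant form $\langle.,.\rangle$ and two isotropic
subalgebras such that $\cd=\cg\oplus\tcg$ as a vector space. Its \emph{dual} is
$(\cd,\tcg,\cg)$. As in \cite{SH}, we work with Lie algebras rather than groups. A
\emph{Drinfeld double} is then a pair $(\cd,\langle.,.\rangle)$ that admits such a
decomposition, and an \emph{isomorphism} of doubles is a Lie algebra isomorphism
that is also an isometry.

Let $\dim\cd=6$. Choose bases $X_i$ of $\cg$ and $\tX^i$ of $\tcg$ with
$\langle X_i,\tX^j\rangle=\delta_i^j$, and use them to identify both subalgebras
with $\R^3$. The bracket of $\cg$ is $[p,q]=F(p\times q)$, where $F$ is the matrix
with columns $[X_2,X_3]$, $[X_3,X_1]$, $[X_1,X_2]$. Write $u^\times$ for the
antisymmetric matrix of the map $q\mapsto u\times q$. As is customary for Bianchi
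algebras \cite{EM}, we split $F$, and the corresponding matrix $\tilde F$ of $\tcg$,
into symmetric and antisymmetric parts:
\[ F=N+u^\times,\qquad \tilde F=\tilde N+\tilde u^\times . \]
The \emph{pair} of the Manin triple consists of the symmetric $4\times4$ matrices
\begin{equation}\label{pair}
S=\begin{pmatrix}N&\tilde u\\ \tilde u^t&\sigma\end{pmatrix},\qquad
T=\begin{pmatrix}\tilde N&u\\ u^t&\tau\end{pmatrix}
\end{equation}
with $\sigma=\tau=0$. We use the same block notation for arbitrary symmetric $S,T$,
and often write these matrices as quadratic forms in $x,y,z,w$.

\section{Method and result of classification}\label{sec3}

We shall show that the pair of a Manin triple satisfies $ST=\lambda{\bf 1}$ for some
$\lambda\in\R$, and that two doubles are isomorphic exactly when their pairs are
related by a sequence of the moves
\begin{align}
(S,T)&\mapsto(g^{-t}Sg^{-1},\,gTg^t),\qquad g\in SL(4,\R),\tag{g}\\
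(S,T)&\mapsto(-S,-T),\tag{n}\\
(S,T)&\mapsto(T,S),\tag{e}
\end{align}
where $g^{-t}=(g^{-1})^t$. Let $r$ and $s$ be the ranks of $S$ and $T$. The
invariants of a pair under (g) are:
\begin{itemize}
\item the number $\lambda$;
\item the \emph{type}, i.e.\ the signs of the nonzero eigenvalues of $S$ and of $T$,
written e.g.\ as $(\p\p\m;\p)$, with $0$ standing for a zero matrix;
\item if $r+s\ge4$, the number $\delta=|\det'T/\det'S|$, where $\det'$ is the
product of the nonzero eigenvalues and $\det'0=1$.
\end{itemize}
The move (n) reverses all signs in the type and keeps $\delta$. The move (e)
exchanges the two halves of the type and inverts $\delta$. Both keep $\lambda$. If
$\lambda\neq0$, the signs of $T=\lambda S^{-1}$ are those of $\lambda S$, and we
omit them.

Table \ref{tab} gives the pairs of the Manin triples named in \cite{SH}, together
with their invariants. By (\ref{pair}) it also serves as the definition of these
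triples.

\begin{table}[p]
\centering\footnotesize
\setlength{\tabcolsep}{3.5pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|l|c|c|c|}
\hline
Class & Manin triples & $S$ & $T$ & Move & Type & $\delta$\\ \hline\hline
1 & $(9|5|b)$ & $x^2+y^2+z^2+2bxw$ & $0$ & & $(\p\p\p\m;0)$ & $b^{-2}$\\
  & $(8|5.ii|b)$ & $x^2+y^2-z^2+2bzw$ & $0$ & & &\\
  & $(7_0|5.ii|b)$ & $x^2+y^2+2bzw$ & $0$ & & &\\ \hline
2 & $(8|5.i|b)$ & $x^2+y^2-z^2+2bxw$ & $0$ & & $(\p\p\m\m;0)$ & $b^{-2}$\\
  & $(6_0|5.iii|b)$ & $x^2-y^2-2bzw$ & $0$ & & &\\ \hline
3 & $(7_a|7_{1/a}|b)$ & $y^2+z^2+\frac{2b}{a}xw$ & $b(y^2+z^2)+2axw$ & &
  $(\p\p\p\m)$ & $a^4$\\ \hline
4, 8 & $(6_a|6_{1/a}.i|b)$ & $y^2-z^2+\frac{2b}{a}xw$ & $b(y^2-z^2)+2axw$ & &
  $(\p\p\m\m)$ & $a^4$\\ \hline
5 & $(9|1)$ & $x^2+y^2+z^2$ & $0$ & & $(\p\p\p;0)$ &\\ \hline
6 & $(8|1)$ & $x^2+y^2-z^2$ & $0$ & & $(\p\p\m;0)$ &\\
  & $(8|5.iii)$ & $y^2+(x-z)(x+z-2w)$ & $0$ & & &\\
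  & $(7_0|5.i)$ & $x^2+y^2+2xw$ & $0$ & & &\\
  & $(6_0|5.i)$ & $x^2-y^2+2xw$ & $0$ & n & &\\
  & $(5|2.ii)$ & $0$ & $z^2+2xw$ & e & &\\ \hline
7 & $(7_0|4|b)$ & $x^2+y^2+2bxw$ & $bz^2$ & & $(\p\p\m;\sgn b)$ & $|b|^{-1}$\\
  & $(6_0|4.i|{-b})$ & $x^2-y^2-2bxw$ & $-bz^2$ & n & &\\
  & $(4|2.iii|b)$ & $z^2$ & $by^2+2xw$ & e$^\dagger$ & &\\ \hline
9, 14, 18 & $(7_a|1,\,2.i,\,2.ii)$ & $y^2+z^2$ & $\epsilon x^2+2axw$ & &
  $(\p\p;\p\m)$ & $a^2$\\ \hline
10, 13 & $(6_a|1,\,2)$ & $y^2-z^2$ & $\epsilon x^2+2axw$ & & $(\p\m;\p\m)$ & $a^2$\\
  & $(6_a|6_{1/a}.ii)$, $a\ne1$ & $(y-z)(y+z-\frac{2w}{a-1})$ &
  $2ax(w+\frac{y+z}{a-1})$ & & &\\
  & $(6_a|6_{1/a}.iii)$ & $(y+z)(y-z+\frac{2w}{a+1})$ &
  $2ax(w+\frac{z-y}{a+1})$ & & &\\ \hline
13 & $(3|3.ii)$ & $(y-z)(y+z-w)$ & $x(y+z+2w)$ & & $(\p\m;\p\m)$ & $1$\\ \hline
11 & $(6_0|1)$ & $x^2-y^2$ & $0$ & & $(\p\m;0)$ &\\
  & $(6_0|5.ii)$ & $(x+y)(x-y-2w)$ & $0$ & & &\\
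  & $(5|1,\,2.i)$ & $0$ & $\epsilon x^2+2xw$ & e & &\\ \hline
12 & $(6_0|2)$ & $x^2-y^2$ & $z^2$ & & $(\p\m;\p)$ &\\
  & $(6_0|4.ii)$ & $(x+y)(x-y-2w)$ & $z^2$ & & &\\
  & $(4|1,\,2.i,\,2.ii)$ & $z^2$ & $\epsilon x^2+2xw$ & e & &\\ \hline
15 & $(7_0|1)$ & $x^2+y^2$ & $0$ & & $(\p\p;0)$ &\\ \hline
16, 17 & $(7_0|2.i,\,2.ii)$ & $x^2+y^2$ & $\epsilon z^2$ & &
  $(\p\p;\sgn\epsilon)$ &\\ \hline
19 & $(2|1)$ & $x^2$ & $0$ & & $(\p;0)$ &\\ \hline
20, 21 & $(2|2.i,\,2.ii)$ & $x^2$ & $\epsilon z^2$ & & $(\p;\sgn\epsilon)$ &\\ \hline
22 & $(1|1)$ & $0$ & $0$ & & $(0;0)$ &\\ \hline
\end{tabular}
\caption{Manin triples, their pairs and their invariants. The type and $\delta$ hold
for all rows of a box, after the indicated move ($\dagger$: followed by n if $b<0$).
We have $\lambda=b$ in classes 3, 4, 8 and $\lambda=0$ elsewhere. In rows naming
several second subalgebras, $\epsilon=0$ for $1$, $\epsilon=1$ for $2$ and $2.i$,
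and $\epsilon=-1$ for $2.ii$. For $a=1$ the symbols $6_a$ and $6_{1/a}$ are read as
$3$.}\label{tab}
\end{table}

\begin{theorem}[\v Snobl, Hlavat\'y]\label{main}
Every 6--dimensional real Drinfeld double lies in exactly one of the 22 classes
below, for exactly one value of the parameters of that class. It can be decomposed
into each of the Manin triples shown for the class, and into their duals.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item $(9|5|b)\cong(8|5.ii|b)\cong(7_0|5.ii|b)$, $b>0$,
\item $(8|5.i|b)\cong(6_0|5.iii|b)$, $b>0$,
\item $(7_a|7_{1/a}|b)\cong(7_{1/a}|7_a|b)$, $a\ge1$, $b\ne0$,
\item $(6_a|6_{1/a}.i|b)\cong(6_{1/a}.i|6_a|b)$, $a>1$, $b\ne0$,
\item $(9|1)$,
\item $(8|1)\cong(8|5.iii)\cong(7_0|5.i)\cong(6_0|5.i)\cong(5|2.ii)$,
\item $(7_0|4|b)\cong(4|2.iii|b)\cong(6_0|4.i|{-b})$, $b\ne0$,
\item $(3|3.i|b)$, $b\ne0$,
\item $(7_a|1)\cong(7_a|2.i)\cong(7_a|2.ii)$, $a>1$,
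\item $(6_a|1)\cong(6_a|2)\cong(6_a|6_{1/a}.ii)\cong(6_a|6_{1/a}.iii)$, $a>1$,
\item $(6_0|1)\cong(6_0|5.ii)\cong(5|1)\cong(5|2.i)$,
\item $(6_0|2)\cong(6_0|4.ii)\cong(4|1)\cong(4|2.i)\cong(4|2.ii)$,
\item $(3|1)\cong(3|2)\cong(3|3.ii)\cong(3|3.iii)$,
\item $(7_a|1)\cong(7_a|2.i)\cong(7_a|2.ii)$, $0<a<1$,
\item $(7_0|1)$,
\item $(7_0|2.i)$,
\item $(7_0|2.ii)$,
\item $(7_1|1)\cong(7_1|2.i)\cong(7_1|2.ii)$,
\item $(2|1)$,
\item $(2|2.i)$,
\item $(2|2.ii)$,
\item $(1|1)$.
\end{enumerate}
\end{theorem}

Two labels differ from the statement in the arXiv version of \cite{SH}. The triple
$(8|5.iii)$ of its Appendix B is misprinted there as $(8|2.iii)$. The triple
$(3|3.i)$ is defined there with a parameter $b$ that the label does not show. We
display this parameter and prove that it too is an invariant.

\section{The proof of Theorem \ref{main}}\label{sec4}

The first three subsections reduce the problem to pairs of matrices. The last three
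classify the pairs.

\subsection{Isometries}\label{iso}

Identify $\cd$ with the space $W$ of antisymmetric $4\times4$ matrices by
\[ p^iX_i+q_i\tX^i\ \longleftrightarrow\
A(p,q)=\begin{pmatrix}p^\times&q\\-q^t&0\end{pmatrix}, \]
and put $A(p,q)^*=A(q,p)$. Then
\[ \langle A,B\rangle=-\tfrac12\tr(BA^*),\qquad
\langle A,A\rangle=2\,p\cdot q=-2\Pf A . \]
Since $\Pf(gAg^t)=\det g\,\Pf A$, each $g\in SL(4,\R)$ gives an isometry
$\phi_g(A)=gAg^t$. Thus $\tr\big(Bg^t(gAg^t)^*g\big)=\tr(BA^*)$ for all $B\in W$.
This gives the first of the identities
\begin{equation}\label{star}
(gAg^t)^*=g^{-t}A^*g^{-1},\qquad (L\cdot A)^*=(-L^t)\cdot A^* .
\end{equation}
The second is its derivative, where $L\cdot A=LA+AL^t$ for $L\in sl(4,\R)$.

We shall use the following remark twice. For a $4\times4$ matrix $P$ and either sign,
\begin{equation}\label{scalar}
PA=\pm AP^t\ \text{ for all }A\in W\quad\Longrightarrow\quad P\text{ is scalar}.
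\end{equation}
Indeed, such a $P$ maps $\im A$ into itself. Every 2--plane in $\R^4$ is the image
of some $A=v_1v_2^t-v_2v_1^t$. So $P$ preserves all 2--planes, hence all lines, and
is scalar.

By (\ref{scalar}), a traceless $L$ with $L\cdot A=0$ for all $A$ is zero. So the
homomorphism $\phi:SL(4,\R)\to O(3,3)$ has injective differential. Both groups have
dimension 15, so its image contains the identity component. The form is positive
definite on $\{A^*=A\}$ and negative definite on $\{A^*=-A\}$. The four maps
$\pm{\rm id}$, $\pm*$ represent the four components of the corresponding subgroup
$O(3)\times O(3)$, and therefore all components of $O(3,3)$. Hence {\bf the
isometries of $W$ are generated by the maps $\phi_g$, $-{\rm id}$ and $*$}.

\subsection{The Lie product}\label{prod}

For arbitrary symmetric matrices $S,T$ define an antisymmetric product on $W$ by
\begin{equation}\label{br}
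[A,B]_{S,T}=ASB-BSA+(A^*TB^*-B^*TA^*)^* .
\end{equation}
The right side is $(AS)\cdot B+((A^*T)\cdot B^*)^*$, so (\ref{star}) gives
\begin{equation}\label{ad}
[A,B]_{S,T}=L_A\cdot B,\qquad L_A=AS+TA^* .
\end{equation}
The product of a symmetric and an antisymmetric matrix is traceless. Hence
$L_A\in sl(4,\R)$, and $\langle.,.\rangle$ is invariant under the product (\ref{br}).

Write $S,T$ in blocks as in (\ref{pair}) and let $c=p\times q$. Block multiplication
shows that $ASB-BSA$ equals $A(Nc,0)$ for $A=A(p,0)$, $B=A(q,0)$, and equals
$A(\sigma c,\tilde u\times c)$ for $A=A(0,p)$, $B=A(0,q)$. Here we use
\[ p^\times Nq^\times-q^\times Np^\times=(Nc)^\times,\qquad qp^t-pq^t=c^\times,\qquad
(\tilde u\cdot q)\,p-(\tilde u\cdot p)\,q=\tilde u\times c, \]
which by bilinearity and cyclic symmetry need only be checked for $p=e_1$, $q=e_2$.
The same formulae apply to $T$, and therefore
\begin{equation}\label{restr}
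[A(p,0),A(q,0)]_{S,T}=A(Fc,\tau c),\qquad
[A(0,p),A(0,q)]_{S,T}=A(\sigma c,\tilde Fc).
\end{equation}
In particular, the product determines $S$ and $T$.

If $(S,T)$ is the pair of a Manin triple, then (\ref{br}) is the Lie product of
$\cd$. To see this, note that $\langle[A,B],C\rangle$ is totally antisymmetric for
both products. Of any three basis vectors two lie in the same subalgebra, and on
these two the products agree by (\ref{restr}).

By (\ref{star}) and (\ref{br}), the isometries $\phi_g$, $-{\rm id}$ and $*$ carry
the product of a pair to the product of its image under (g), (n) and (e),
respectively. They generate all isometries, and a product determines its pair. Hence
{\bf two Manin triples have isomorphic doubles if and only if their pairs are
related by the moves (g), (n), (e)}.

\subsection{The Jacobi identity}\label{jac}

By (\ref{ad}), the Jacobi identity says that $B\mapsto L_A\cdot B$ is a derivation
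for every $A$. Equivalently, the maps $\phi_{\exp\theta L_A}$, $\theta\in\R$, preserve
the product. By Subsection \ref{prod} this means that the moves (g) with
$g=\exp\theta L_A$ fix $(S,T)$, i.e.\ that $L_A^tS+SL_A$ and $L_AT+TL_A^t$ vanish.
Put $P=ST$. Since $L_A^t=-SA-A^*T$, we have
\[ L_A^tS+SL_A=PA^*-A^*P^t,\qquad L_AT+TL_A^t=AP-P^tA . \]
By (\ref{scalar}) these vanish for all $A$ exactly when $P$ is scalar. Together with
(\ref{restr}), this shows that {\bf the pairs of Manin triples are precisely the
symmetric pairs with $ST=\lambda{\bf 1}$ and $\sigma=\tau=0$}.

\subsection{Completeness of the invariants}\label{inv}

We claim that {\bf two symmetric pairs with scalar products $ST$, $S'T'$ are related
by a move (g) if and only if they have the same $\lambda$, the same type and, when
it is defined, the same $\delta$}.

Note first that $TS=(ST)^t=ST$. So a rotation $g\in SO(4)$, which changes no
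eigenvalues, brings a pair to the form
\[ S=\diag(s_1,\dots,s_4),\qquad T=\diag(t_1,\dots,t_4),\qquad s_it_i=\lambda, \]
with the four couples $(s_i,t_i)$ in any order we like. We may assume that both
pairs have this form. If $\lambda\neq0$ then $r=s=4$, and if $\lambda=0$ then
$r+s\le4$.

Suppose that $g$ takes $(S,T)$ to $(S',T')$. It preserves $\lambda$, and it
preserves the type by Sylvester's law of inertia. It also preserves $\det S$ and
$\det T$, hence $\delta$ when $\lambda\ne0$. If $\lambda=0$ and $r+s=4$, order the
coordinates so that $S=\diag(S_1,0)$, $T=\diag(0,T_2)$ with $S_1,T_2$ invertible,
and likewise for $S',T'$. As $g$ maps $\ker S$ onto $\ker S'$, it is block lower
triangular, with diagonal blocks $g_1,g_2$. Then $S_1'=g_1^{-t}S_1g_1^{-1}$ and
$T_2'=g_2T_2g_2^t$, so $\delta'=(\det g_1\det g_2)^2\,\delta=\delta$.

Conversely, suppose that the invariants agree. Because $s_it_i=s_i't_i'=\lambda$, we
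can order the coordinates so that $s_i',t_i'$ have the same signs as $s_i,t_i$, and
then
\[ s_i'=s_i/c_i,\qquad t_i'=c_it_i\qquad\text{for some }c_i>0 . \]
The matrix $g=\diag(\sqrt{c_1},\dots,\sqrt{c_4})$ is the required move provided that
$C=c_1c_2c_3c_4$ equals 1. If $r+s<4$, then $s_i=t_i=0$ for some $i$, and this $c_i$
can be chosen to make $C=1$. Otherwise $1=\delta'/\delta$ equals $C$ for $\lambda=0$
and $C^2$ for $\lambda\ne0$. This proves the claim.

\subsection{Possible values of the invariants}\label{list}

The pair of a Manin triple satisfies the condition
\begin{equation}\label{cond}
\text{if }r+s\ge4,\text{ then $S$ or $T$ has eigenvalues of both signs}.
\end{equation}
Indeed, if both matrices are semidefinite, then $\sigma=\tau=0$ forces
$Se_4=Te_4=0$. The diagonal form shows that $S$ and $T$ have a common nonzero kernel
vector only when $r+s<4$.

We now list the values of the invariants allowed by (\ref{cond}), up to (n) and (e).

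Let $\lambda\ne0$. By (e) we make $\delta\ge1$. By (\ref{cond}) $S$ is indefinite,
and by (n) we make its signs $\p\p\p\m$ or $\p\p\m\m$.

Let $\lambda=0$. By (e) we make $r\ge s$, and by (n) we give $S$ at least as many
plus as minus signs. If $(r,s)$ is $(4,0)$ or $(3,1)$, then $T$ is semidefinite, so
$S$ is indefinite. If $(r,s)=(2,2)$, one of the matrices is indefinite and we take
it to be $T$; when both are, we use (e) to make $\delta\ge1$. Finally, (n) identifies
$(\p\m;\m)$ with $(\p\m;\p)$. What remains is the following list, whose last column
is justified in the next subsection.

\begin{center}\small
\begin{tabular}{|c|c|l|c|l|}
\hline
$\lambda$ & $(r,s)$ & Types & $\delta$ & Classes\\ \hline\hline
$\ne0$ & $(4,4)$ & $(\p\p\p\m)$ & $\ge1$ & 3\\
 & & $(\p\p\m\m)$ & $\ge1$ & 8 ($\delta=1$), 4 ($\delta>1$)\\ \hline
$0$ & $(4,0)$ & $(\p\p\p\m;0)$, $(\p\p\m\m;0)$ & $>0$ & 1, 2\\
 & $(3,1)$ & $(\p\p\m;\p)$, $(\p\p\m;\m)$ & $>0$ & 7 ($b>0$), 7 ($b<0$)\\
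 & $(2,2)$ & $(\p\p;\p\m)$ & $>0$ & 14 ($\delta<1$), 18 ($\delta=1$), 9 ($\delta>1$)\\
 & & $(\p\m;\p\m)$ & $\ge1$ & 13 ($\delta=1$), 10 ($\delta>1$)\\ \hline
$0$ & $(3,0)$ & $(\p\p\p;0)$, $(\p\p\m;0)$ & & 5, 6\\
 & $(2,1)$ & $(\p\p;\p)$, $(\p\p;\m)$, $(\p\m;\p)$ & & 16, 17, 12\\
 & $(2,0)$ & $(\p\p;0)$, $(\p\m;0)$ & & 15, 11\\
 & $(1,1)$ & $(\p;\p)$, $(\p;\m)$ & & 20, 21\\
 & $(1,0)$ & $(\p;0)$ & & 19\\
 & $(0,0)$ & $(0;0)$ & & 22\\ \hline
\end{tabular}
\end{center}

No two values in this list are related by (n) and (e). These moves keep $\lambda$
and never turn one listed type into another. Moreover, $\delta$ can be inverted
without changing a listed type only in the three lines where we have required
$\delta\ge1$.

By Subsections \ref{prod}--\ref{inv}, {\bf each double determines exactly one value
in the list, and two doubles are isomorphic if and only if they determine the same
value}.

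\subsection{The Manin triples of Table \ref{tab}}

It remains to check the invariants in Table \ref{tab}. Three rows need a comment,
namely $(6_a|6_{1/a}.ii)$, $(6_a|6_{1/a}.iii)$ and $(3|3.ii)$. In each of them
$S=l_1l_2$ and $T=l_3l_4$, where the four displayed linear forms $l_i$ have mutually
orthogonal coefficient vectors. Hence $ST=0$, and the nonzero eigenvalues of $S$ and
$T$ are $\pm\frac12|l_1||l_2|$ and $\pm\frac12|l_3||l_4|$. With $k=1/(a\mp1)$ we get
\[ \delta=\frac{4a^2(1+2k^2)}{2(2+4k^2)}=a^2 \]
in the first two rows, and $\delta=6/(2\cdot3)=1$ in the third.

In classes 3, 4, 8 multiplication of the blocks in $y,z$ and in $x,w$ gives
$ST=b{\bf 1}$. In all remaining rows $S$ and $T$ involve disjoint sets of variables,
so $ST=0$. The types and the values of $\delta$ follow from two facts: a product of
two independent linear forms has signs $\p\m$, and a binary form
$\alpha x^2+2\beta xw$ has determinant $-\beta^2$. No row contains $w^2$, so every
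row is a Manin triple by Subsection \ref{jac}.

Thus the triples of one class, with the same parameters, have the same invariants
and hence isomorphic doubles. A triple and its dual have the same double by
definition; this includes the second triple of class 4. The second triple of class 3
is the first with $1/a$ in place of $a$. It has $\lambda=b$ and $\delta=a^{-4}$, so
(e), followed by (n) if $b<0$, gives it the invariants of the first.

Finally, let the parameters run through the ranges stated in the theorem. The last
two columns of Table \ref{tab}, together with $\lambda$, then take every value in
the list of Subsection \ref{list} exactly once, in the class recorded there. So
every double is isomorphic to the double of exactly one class, with exactly one
value of the parameters.

\smallskip\noindent{\bf Q.E.D.}

\section{Conclusions}

The completeness of the list of \cite{SH}, the isomorphisms within its classes and
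the distinctness of the classes all follow from one set of invariants. To find the
class of a Manin triple given in arbitrary dual bases, it is enough to write down
the matrices (\ref{pair}) and compute $\lambda$, the type and $\delta$. For example,
the triples displayed in class 10, taken with $0<a<1$, belong to that class with
parameter $1/a$. We have not reproved the classification of the Manin triples
themselves \cite{Gomez,HS}, which is not part of Theorem \ref{main}.

The proof also shows which Lie algebras with an invariant form of signature $(3,3)$
are Drinfeld doubles. The injective linear map
$(S,T)\mapsto\langle[.,.]_{S,T},.\rangle$ from symmetric pairs to 3--forms on $W$ is
bijective, because both spaces have dimension 20. So each such algebra comes from a
pair with $ST=\lambda{\bf 1}$, and it admits a Manin triple if and only if
(\ref{cond}) holds.

\section{Appendix: Bianchi algebras and names of Manin triples}

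This appendix is needed only to compare Table \ref{tab} with Appendix B of
\cite{SH}. Put $\rho=(x,y,z)^t$. Then (\ref{pair}) reads
\[ S=\rho^tF\rho+2w\,\tilde u\cdot\rho,\qquad T=\rho^t\tilde F\rho+2w\,u\cdot\rho, \]
where $2u=(F_{32}-F_{23},\,F_{13}-F_{31},\,F_{21}-F_{12})$, and similarly for
$\tilde u$. The first two entries in the name of a triple are the Bianchi types of
$\cg$ and $\tcg$. The algebra $\cg$ is always in its standard form:

\begin{center}\small
\begin{tabular}{|c|l|c||c|l|c||c|l|c|}
\hline
$\cg$ & $\rho^tF\rho$ & $u\cdot\rho$ & $\cg$ & $\rho^tF\rho$ & $u\cdot\rho$ &
$\cg$ & $\rho^tF\rho$ & $u\cdot\rho$\\ \hline
$9$ & $x^2+y^2+z^2$ & $0$ & $6_a$ & $y^2-z^2$ & $ax$ & $3$ & $y^2-z^2$ & $x$\\
$8$ & $x^2+y^2-z^2$ & $0$ & $6_0$ & $x^2-y^2$ & $0$ & $2$ & $x^2$ & $0$\\
$7_a$ & $y^2+z^2$ & $ax$ & $5$ & $0$ & $x$ & $1$ & $0$ & $0$\\
$7_0$ & $x^2+y^2$ & $0$ & $4$ & $z^2$ & $x$ & & &\\ \hline
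\end{tabular}
\end{center}

If $\tcg$ has type 2, then $\tilde F$ is diagonal with one nonzero entry, which is
the square term of $T$. Otherwise $\tilde F$ is the standard matrix of its type,
multiplied by the third entry of the name if there is one, except in the following
cases.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Manin triple & $[\tX^2,\tX^3]$ & $[\tX^3,\tX^1]$ & $[\tX^1,\tX^2]$ &
$\rho^t\tilde F\rho$ & $\tilde u\cdot\rho$\\ \hline
$(8|5.ii|b)$, $(7_0|5.ii|b)$ & $b\tX^2$ & $-b\tX^1$ & $0$ & $0$ & $bz$\\
$(6_0|5.iii|b)$ & $-b\tX^2$ & $b\tX^1$ & $0$ & $0$ & $-bz$\\
$(8|5.iii)$ & $\tX^2$ & $-\tX^1-\tX^3$ & $\tX^2$ & $0$ & $z-x$\\
$(6_0|5.ii)$ & $\tX^3$ & $-\tX^3$ & $\tX^2-\tX^1$ & $0$ & $-x-y$\\
$(6_0|4.ii)$ & $\tX^3$ & $-\tX^3$ & $\tX^2+\tX^3-\tX^1$ & $z^2$ & $-x-y$\\
$(6_a|6_{1/a}.ii)$ & $\frac{a+1}{a-1}(\tX^2+\tX^3)$ & $\tX^1$ & $\tX^1$ &
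$\frac{2ax(y+z)}{a-1}$ & $\frac{z-y}{a-1}$\\
$(6_a|6_{1/a}.iii)$, $(3|3.iii)$ & $\frac{a-1}{a+1}(\tX^3-\tX^2)$ & $-\tX^1$ & $\tX^1$ &
$\frac{2ax(z-y)}{a+1}$ & $\frac{y+z}{a+1}$\\
$(3|3.ii)$ & $\tX^2+\tX^3$ & $0$ & $0$ & $x(y+z)$ & $\frac{z-y}{2}$\\ \hline
\end{tabular}
\end{center}

\end{document}
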